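\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\lb}[1]{\langle #1\rangle}

\title{\bf The bivariate $Q$-polynomial structures of the\\ non-binary Johnson scheme and of its $q$-analogs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-binary Johnson scheme $J_r(k,n)$ is known to be bivariate $Q$-polynomial of type $(0,\frac12)$ when $n\geq 2k-1$, and bivariate $Q$-polynomial with respect to a monomial order for every $n$. We determine, for all parameters and allowing any labeling of the idempotents, exactly which types $(\alpha,\beta)$ it admits. In particular, the condition $n\geq 2k-1$ is necessary. For $k\geq3$, we find all its bivariate structures in both senses: the labeling is unique up to transposition, except for $(k,n)=(3,6)$. We also settle the existence question for the $q$-analogs of this scheme, formed by the isotropic $k$-spaces of a classical polar space of rank $n>k$. They are always $Q$-polynomial in $\min(k,n-k)+1$ variables, and they are bivariate $Q$-polynomial if and only if $k=1$ or $k=n-1$.
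\end{abstract}

\section{Introduction}

The aim of this paper is to decide when, and in how many ways, the non-binary Johnson scheme is bivariate $Q$-polynomial, and to answer the existence question for its $q$-analogs.

An association scheme is $Q$-polynomial when its primitive idempotents can be ordered so that the dual eigenvalues are given by a sequence of orthogonal polynomials \cite{Del,BI}. The property depends on the ordering, and the univariate schemes with several such orderings were studied by Suzuki \cite{Suz}. There are two extensions to several variables. Bernard, Cramp\'e, Poulain d'Andecy, Vinet and Zaimi \cite{BCPVZ} defined bivariate structures of type $(\alpha,\beta)$ by means of a partial order. Bannai, Kurihara, Zhao and Zhu \cite{BKZZ} gave a definition based on monomial orders.

Cramp\'e, Vinet, Zaimi and Zhang \cite{CVZZ} proved that the non-binary Johnson scheme $J_r(k,n)$ is bivariate $Q$-polynomial of type $(0,\frac12)$ if $n\geq 2k-1$. Bannai, Kurihara, Zhao and Zhu \cite{BKZZ2} then showed that the same labeling satisfies their own definition for all $n$, with the graded lexicographic order (see \cite{HK} for a lexicographic order). They named two families as the next candidates: the generalized Johnson schemes and the schemes based on isotropic spaces. Kurihara \cite{Kur} has proved that the first family is multivariate $Q$-polynomial. Attenuated spaces and shells of the Grassmann scheme are treated in \cite{BKZZ2,BCVZZ,Zhu}. To our knowledge, the case of isotropic spaces has remained open.

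Each of these results verifies one chosen labeling. Here all labelings are considered. We show that $J_r(k,n)$ is of some type $(\alpha,\beta)$ \emph{if and only if} $n\geq2k-1$, and we give the exact set of types (Theorem~\ref{thm:types}). For $k\geq 3$, we find every labeling and every monomial order giving a bivariate structure (Proposition~\ref{prop:natural} and Theorem~\ref{thm:class}); a new structure appears for $J_r(3,6)$. For isotropic $k$-spaces in rank $n$, we construct a $Q$-polynomial structure in $\min(k,n-k)+1$ variables, and we prove that no bivariate structure exists, in either sense, when $2\leq k\leq n-2$ (Theorem~\ref{thm:iso}). The common tool is that one generator of a bivariate structure must have a Hadamard square involving very few idempotents.

Section~\ref{sec:def} contains the definitions and this constraint. Section~\ref{sec:nbj} collects known facts about $J_r(k,n)$, whose structures are classified in Section~\ref{sec:class}. Section~\ref{sec:iso} deals with isotropic spaces. The identities needed for Krawtchouk and Hahn polynomials are in Appendix~\ref{app}.

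\section{Bivariate $Q$-polynomial association schemes}\label{sec:def}

\subsection{Association scheme}

Consider a symmetric association scheme on a set $X$, with primitive idempotents $E_\lambda$ and eigenspaces $V_\lambda\subset\mathbb{R}^X$, for $\lambda\in\Lambda$. The index $0$ corresponds to the constant functions. Let $\phi_\lambda$ be the dual eigenvalue of $E_\lambda$ divided by $\dim V_\lambda$, viewed as a function on the set of relations. The $\phi_\lambda$ form a basis of the functions on this set, and the Hadamard product becomes the pointwise product.

The \emph{constituents} of a function are the indices $\lambda$ with a non-zero coefficient in its expansion in this basis. We write $\lambda*\mu$ for the set of constituents of $\phi_\lambda\phi_\mu$. Thus $\kappa\in\lambda*\mu$ means that the Krein parameter $q_{\lambda\mu}^\kappa$ is non-zero. We put
\[
\cN(\lambda)=(\lambda*\lambda)\setminus\{0,\lambda\}.
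\]
The following facts are standard \cite{BI,BCN,CGS}. The Krein parameters are non-negative. The condition $\kappa\in\lambda*\mu$ is symmetric in the three indices. The coefficient of $\phi_0$ in $\phi_\lambda^2$ is $1/\dim V_\lambda$. Finally, with $(\cdot\,|\,\cdot)$ the standard scalar product of $\mathbb{R}^X$ and $v^2$ the entrywise square,
\begin{equation}\label{eq:triple}
v\in V_\lambda,\quad u\in V_\kappa,\quad (v^2|u)\neq0\qquad\Longrightarrow\qquad \kappa\in\lambda*\lambda .
\end{equation}

\subsection{Orders and $Q$-polynomial structures}

A \emph{labeling} is a bijection $\sigma:\cD^\star\to\Lambda$, where $\cD^\star\subset\NN^s$ contains the unit vectors $\be_1,\dots,\be_s$. The indices $\sigma(\be_i)$ are its \emph{generators}, and $\Phi^{\bu}=\prod_i\phi_{\sigma(\be_i)}^{u_i}$ for $\bu\in\NN^s$. When $s=2$, labels are written $\lb{a,b}$, to distinguish them from elements of $\Lambda$, and the generators are denoted
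\[
f=\sigma\lb{1,0},\qquad g=\sigma\lb{0,1}.
\]
For $0\leq\alpha\leq1$ and $0\leq\beta<1$, set
\[
\lb{a,b}\preceq_{(\alpha,\beta)}\lb{c,d}\quad\Longleftrightarrow\quad a+\alpha b\leq c+\alpha d\ \text{ and }\ \beta a+b\leq\beta c+d .
\]
This partial order is translation invariant, refines the componentwise order, and implies $a+b\leq c+d$. One has $\lb{0,1}\preceq_{(\alpha,\beta)}\lb{2,0}$ if and only if $\beta\geq\frac12$. One has $\lb{2,0}\preceq_{(\alpha,\beta)}\lb{0,2}$ if and only if $\alpha=1$, and
\begin{equation}\label{eq:alpha1}
\lb{a+b,0}\preceq_{(1,\beta)}\lb{a,b}\preceq_{(1,\beta)}\lb{0,a+b}.
\end{equation}

Given an order $\preceq$, call $\sigma$ \emph{triangular} if each $\phi_{\sigma(\bu)}$ is a non-zero multiple of $\Phi^{\bu}$ plus a linear combination of the $\Phi^{\bv}$ with $\bv\in\cD^\star$, $\bv\prec\bu$.

\begin{defi}[\cite{BCPVZ}]\label{def:type}
A labeling with $s=2$ is a $Q$-polynomial structure of type $(\alpha,\beta)$ if it is triangular for $\preceq_{(\alpha,\beta)}$ and $\cD^\star$ is $(\alpha,\beta)$-compatible, that is, downward closed for $\preceq_{(\alpha,\beta)}$.
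\end{defi}

A monomial order is a translation invariant well-ordering of $\NN^s$.

\begin{defi}[\cite{BKZZ}]\label{def:mono}
A labeling is an $s$-variate $Q$-polynomial structure for a monomial order $\preceq$ if it is triangular, $\cD^\star$ is downward closed for the componentwise order, and, for all $\bu\in\cD^\star$ and all $i$, $\Phi^{\bu+\be_i}$ is a linear combination of the $\Phi^{\bv}$ with $\bv\in\cD^\star$, $\bv\preceq\bu+\be_i$.
\end{defi}

\begin{prop}[\cite{BKZZ}]\label{prop:crit}
Let $\cD^\star$ be downward closed for the componentwise order. Then $\sigma$ is a structure for the monomial order $\preceq$ if and only if, for all $\bu\in\cD^\star$ and all $i$, the elements of $\sigma(\be_i)*\sigma(\bu)$ have labels $\preceq\bu+\be_i$, and the label $\bu+\be_i$ occurs whenever it lies in $\cD^\star$.
\end{prop}

By a \emph{bivariate structure} we mean one in either sense, and $\preceq$ denotes its order. Its \emph{transpose} is obtained by exchanging the two variables. This turns type $(\alpha,\beta)$ into type $(\beta,\alpha)$, whose second parameter may be $1$. For this reason the values $\beta=1$, $\alpha<1$ are also allowed in Lemma~\ref{lem:prod} and Proposition~\ref{prop:natural}.

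\subsection{A constraint on the generators}

\begin{lem}\label{lem:prod}
Let $\sigma$ be a bivariate structure, $\bu_1,\dots,\bu_p\in\cD^\star$, $\bu=\sum_i\bu_i$ and $F=\prod_i\phi_{\sigma(\bu_i)}$.
\begin{itemize}
\item[(i)] If $\bu\in\cD^\star$, then $\sigma(\bu)$ is a constituent of $F$.
\item[(ii)] If $\bu\in\cD^\star$, or if $\preceq$ is a monomial order, all constituents of $F$ have labels $\preceq\bu$.
\item[(iii)] A structure for a given monomial order is determined by $f$ and $g$.
\end{itemize}
\end{lem}
\begin{proof}
The function $F$ is a non-zero multiple of $\Phi^{\bu}$ plus a combination of $\Phi^{\bv}$ with $\bv\prec\bu$. For $\bv\in\cD^\star$, inverting the triangular relations shows that $\Phi^{\bv}$ has the constituent $\sigma(\bv)$ and that its other constituents have smaller labels. For a type $(\alpha,\beta)$ and $\bu\in\cD^\star$, every $\bv\preceq\bu$ is in $\cD^\star$. For a monomial order, Proposition~\ref{prop:crit} shows by induction that the constituents of $\Phi^{\bv}$ have labels $\preceq\bv$ for every $\bv\in\NN^2$. This gives (i) and (ii). Hence, for a monomial order, $\bu\in\cD^\star$ exactly when $\Phi^{\bu}$ has a constituent that occurs in no smaller monomial, and this constituent is $\sigma(\bu)$. This gives (iii).
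\end{proof}

Call a bivariate structure \emph{reduced} if $\lb{1,0}\prec\lb{0,1}$ in the case of a monomial order, and if $\lb{2,0}\in\cD^\star$ and $\beta<1$ in the case of a type $(\alpha,\beta)$.

\begin{lem}\label{lem:red}
If $|\Lambda|\geq5$, a bivariate structure or its transpose is reduced. For a reduced structure,
\begin{equation}\label{eq:red}
\lb{a,b}\preceq\lb{c,d}\ \text{ and }\ b>d\quad\Longrightarrow\quad a+b<c+d,
\end{equation}
and the elements of $\cN(f)$ have labels in $\{\lb{0,1},\lb{2,0}\}$. In particular $|\cN(f)|\leq2$, and equality implies $\cN(f)=\{g,\sigma\lb{2,0}\}$ and $\lb{0,1}\prec\lb{2,0}$.
\end{lem}
\begin{proof}
The first claim is clear for a monomial order. For a type $(\alpha,\beta)$ with $\lb{2,0}\notin\cD^\star$, we have $\lb{0,2}\in\cD^\star$ since $|\cD^\star|\geq5$. Then $\alpha<1$ by \eqref{eq:alpha1}, so the transpose is reduced.

Suppose that $b>d$ and $a+b\geq c+d$. Then $\lb{a,b}\succ\lb{c,d}$ for a monomial order with $\lb{1,0}\prec\lb{0,1}$, and $\beta a+b>\beta c+d$ for $\beta<1$. This proves \eqref{eq:red}. The rest follows from Lemma~\ref{lem:prod}(ii) applied to $\phi_f^2$.
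\end{proof}

\section{Non-binary Johnson association scheme}\label{sec:nbj}

Let $r\geq3$ and $1\leq k<n$; the excluded cases $r=2$ and $k=n$ are the Johnson and Hamming schemes. Throughout the paper, $m=n-k$ and
\[
\cD=\{(i,j)\in\NN^2\mid i+j\leq k,\ j\leq m\}.
\]
The vertices of $J_r(k,n)$ are the words of length $n$ over $\{0,\dots,r-1\}$ with exactly $k$ non-zero letters. Two words are in relation $(x,y)\in\cD$ when their supports share $k-y$ positions and they differ in $x$ of these positions. By \cite{TAG}, in the conventions of \cite{CVZZ}, one can take $\Lambda=\cD$ and
\begin{equation}\label{eq:phi}
\phi_{ij}(x,y)=\frac{K_i(x,k-y)}{K_i(0,k)}\,H^{(k-i)}_j(y).
\end{equation}
Here $K_i$ and $H_j^{(p)}$ are the Krawtchouk and Hahn polynomials of Appendix~\ref{app}, and $K_i(x,k-y)=0$ for $y>k-i$.

We call $i$ the \emph{level} of $(i,j)$. The $\phi_{ij}$ of level $i$ span the products of $K_i(x,k-y)$ with arbitrary functions of $y$. Therefore multiplication by $\phi_{0j}$ preserves levels.

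The recurrence relations in \cite[Proposition 4.2]{CVZZ} and \cite[Proposition 4.1]{BKZZ2} give, for all $n>k$,
\begin{subequations}\label{eq:rec}
\begin{align}
\big((1,0)*(i,j)\big)\setminus\{(i,j)\}&=\{(i+1,j),(i+1,j-1),(i-1,j+1),(i-1,j)\}\cap\cD,\label{eq:rec1}\\
\big((0,1)*(i,j)\big)\setminus\{(i,j)\}&=\{(i,j+1),(i,j-1)\}\cap\cD.
\end{align}
\end{subequations}
The \emph{natural labeling} is $\sigma\lb{a,b}=(a,b)$. By \cite[Theorem 4.3]{CVZZ}, it is of type $(0,\frac12)$ when $n\geq2k-1$.

\section{Classification of the bivariate $Q$-polynomial structures}\label{sec:class}

In this section the scheme is $J_r(k,n)$. In order to use Lemma~\ref{lem:red}, we begin by exhibiting constituents of the squares $\phi_\lambda^2$.

\begin{lem}\label{lem:sq}
Let $k\geq2$ and $\lambda=(i,j)\in\cD$.
\begin{itemize}
\item[(i)] The set $\lambda*\lambda$ contains $(0,l)$ for $0\leq l\leq\min(i,m)$. For $0\leq l\leq\min(i-1,m)$, it contains $(1,l)$ if $r\geq4$, and it contains $(2,l)$ if $i<k$.
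\item[(ii)] If $k\geq3$, $i=1$ and $j\geq1$, then $\lambda*\lambda$ contains $(2,l)$ for some $l\geq1$.
\item[(iii)] Let $r=3$. The levels in $\lambda*(i',j')$ have the parity of $i+i'$. Moreover $\phi_{k0}^3=\phi_{k0}$, and $(k,0)*\lambda$ consists of all the indices of level $k-i$.
\end{itemize}
\end{lem}
\begin{proof}
In the Johnson scheme $J(n-i,k-i)$, write $(H_j^{(k-i)})^2=\sum_uc_uH_u^{(k-i)}$. We have $c_u\geq0$ and $\sum_uc_u=1$, and $1/c_0$ is the multiplicity $\binom{n-i}{j}-\binom{n-i}{j-1}$. By \eqref{eq:phi},
\begin{equation}\label{eq:sq}
\phi_{ij}^2=\sum_uc_u\,\phi_{i0}\,\phi_{iu}.
\end{equation}
No cancellation can occur, so it suffices to prove (i) for $j=0$. Apply \eqref{eq:lin} with $N=k-y$. The part of level $h$ of $\phi_{i0}^2$ is $K_h(x,k-y)$ times a non-negative combination of the functions $\binom{k-h-y}{i-h+a}$. By Lemma~\ref{lem:hahn}(i), each of these has non-negative coefficients on the $H_l^{(k-h)}$, and the terms $(h,a)=(0,0),(1,0),(2,1)$ give the constituents claimed.

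In case (ii) we have $n-1\geq3$, so the multiplicity exceeds $1$ and $c_u>0$ for some $u\geq1$. By \eqref{eq:sq} and \eqref{eq:rec1}, $\lambda*\lambda$ contains $(2,1)$ if $u=1$, and $(2,u-1)$ if $u\geq2$.

For $r=3$, the parity statement holds because the hypercube is bipartite. Also $\phi_{k0}=(-1)^x\delta_{y,0}$ and $(-1)^xK_i(x,k)=K_{k-i}(x,k)$. Hence $\phi_{k0}\phi_{ij}$ is a non-zero multiple of $K_{k-i}(x,k-y)\,\delta_{y,0}$. The function $\delta_{y,0}$ represents the identity matrix of a Johnson scheme, so it involves every $H^{(i)}_l$.
\end{proof}

Next we find all the orders that are compatible with the natural labeling.

\begin{prop}\label{prop:natural}
Let $k\geq2$.
\begin{itemize}
\item[(i)] The natural labeling is a structure for a monomial order if and only if $\lb{0,1}\prec\lb{2,0}$.
\item[(ii)] It is of type $(\alpha,\beta)$ if and only if either $n\geq2k$ and $\beta\geq\frac12$, or $n=2k-1$ and $\frac12\leq\beta<1$.
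\item[(iii)] A bivariate structure with $f=(1,0)$, $g=(0,1)$ and $\lb{0,1}\prec\lb{2,0}$ has the natural labeling.
\end{itemize}
\end{prop}
\begin{proof}
Since $(0,1)\in(1,0)*(1,0)$, the condition $\lb{0,1}\prec\lb{2,0}$ is necessary in (i) and (ii). Assume it from now on. The order $\preceq_{(0,1/2)}$ is generated by the downward steps $\lb{-1,0}$, $\lb{0,-1}$ and $\lb{-2,1}$, so $\bv\preceq_{(0,1/2)}\bu$ implies $\bv\preceq\bu$. Thus (i) follows from \eqref{eq:rec} and Proposition~\ref{prop:crit}.

For (ii), we examine the domain. If $n\leq2k-2$, it contains $\lb{2,m}$ but not the smaller label $\lb{0,m+1}$, so it is not compatible. If $n\geq2k$, it is the triangle $a+b\leq k$, which is compatible. If $n=2k-1$, it is this triangle without $\lb{0,k}$, which is compatible exactly when $\beta<1$. In the compatible cases the labeling is triangular for $\preceq_{(0,1/2)}$ by \cite{CVZZ}, hence for $\preceq_{(\alpha,\beta)}$.

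For a monomial order, (iii) follows from (i) and Lemma~\ref{lem:prod}(iii). For a type, use induction on $\bu=\lb{a,b}\in\cD^\star$. By \eqref{eq:rec}, every constituent $(i,j)$ of $\Phi^{\bu}$ satisfies $\lb{i,j}\preceq\bu$, so $\lb{i,j}\in\cD^\star$. If $\lb{i,j}\neq\bu$, this constituent is $\sigma\lb{i,j}$ by induction. Since $\sigma(\bu)$ is a constituent and $\sigma$ is injective, $\sigma(\bu)=(a,b)$.
\end{proof}

\begin{thm}\label{thm:class}
Let $r\geq3$ and $3\leq k<n$. Up to transposition, every bivariate $Q$-polynomial structure of $J_r(k,n)$, in either sense, has the natural labeling, with one exception. For $(k,n)=(3,6)$ there is also the labeling
\begin{equation}\label{eq:exotic}
\begin{array}{c|cccc}
\sigma\lb{a,b}&a=0&a=1&a=2&a=3\\\hline
b=0&(0,0)&(0,3)&(0,2)&(0,1)\\
b=1&(1,0)&(1,2)&(1,1)&\\
b=2&(2,0)&(2,1)&&\\
b=3&(3,0)&&&
\end{array}
\end{equation}
It is a structure exactly for the monomial orders with $\lb{3,0}\prec\lb{0,2}$. Neither it nor its transpose is of any type $(\alpha,\beta)$.
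\end{thm}
\begin{proof}
We have $|\cD|\geq7$, so we may assume that the structure is reduced. Call \emph{row $b$} the set of all $\sigma\lb{a,b}$. Since $\phi_f$ and $\phi_g$ generate all functions on $\cD$, Lemma~\ref{lem:sq}(iii) gives:
\begin{itemize}
\item[(G)] The levels of $f$ and $g$ are not both $0$. If $r=3$, they are not both even, and not both in $\{0,k\}$.
\end{itemize}
Lemma~\ref{lem:prod}(ii) gives:
\begin{itemize}
\item[(R)] If $\lb{0,2}\in\cD^\star$, the only element of $g*g$ outside rows $0$ and $1$ is $\sigma\lb{0,2}$.
\end{itemize}

\emph{Step 1: the candidates for $f$.} Let $f=(i,j)$ with $i\geq1$, and compare Lemmas~\ref{lem:red} and~\ref{lem:sq}. If $i=1$ and $j\geq1$, then $\cN(f)$ contains three elements $(0,1),(2,0),(2,l)$. If $i\geq2$ and $r\geq4$, it contains $(0,1),(1,0),(1,1)$. Both cases are impossible. If $r=3$ and $2\leq i<k$, then $f*f$ contains $(0,1),(2,0),(2,1)$. This forces $i=2$ and $g\in f*f$, so both levels are even, against (G). If $r=3$ and $i=k$, then $f*f$ is the whole level $0$. It does not contain $g$, by (G), so $|\cN(f)|\leq1$ and $m=1$.

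Therefore $f$ has level $0$, or $f=(1,0)$, or $f=(k,0)$ with $r=3$ and $m=1$.

\emph{Step 2: $f$ has positive level.} If $f=(1,0)$, then $\cN(f)=\{(0,1),(2,0)\}$ contains $g$, and $\lb{0,1}\prec\lb{2,0}$. The choice $g=(0,1)$ gives the natural labeling by Proposition~\ref{prop:natural}(iii). Two cases remain to be excluded:
\begin{itemize}
\item[(a)] $f=(1,0)$ and $g=(2,0)$. Here $\lb{1,1}\prec\lb{3,0}$.
\item[(b)] $r=3$, $m=1$, $f=(k,0)$, and $g$ has a level $i$ with $0<i<k$. Here $\lb{3,0}\notin\cD^\star$, because $\phi_f^3=\phi_f$.
\end{itemize}
In both cases $\sigma\lb{2,0}=(0,1)$, and this index belongs to $g*g$.

If the structure has a type, then $\lb{1,1}\in\cD^\star$. Otherwise $\lb{3,0}\notin\cD^\star$ in both cases, so $\lb{0,2}\in\cD^\star$ by cardinality. Lemma~\ref{lem:prod} then gives $\lb{2,0}\preceq\lb{0,2}$, so $\alpha=1$, and \eqref{eq:alpha1} gives $\lb{1,1}\in\cD^\star$ after all.

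Thus, in either sense, the elements of $f*g$ have labels $\preceq\lb{1,1}$. By \eqref{eq:red} and the remarks in (a) and (b), these labels are among $\lb{0,0},\lb{1,0},\lb{2,0},\lb{0,1},\lb{1,1}$. So $f*g$ has at most one element outside $\{(0,0),(0,1),f,g\}$.

In case (a), $f*g$ contains $(3,0)$ and $(1,1)$, a contradiction. In case (b), $f*g=\{(k-i,0),(k-i,1)\}$ must contain $g$, so $k=2i$ and $i\geq2$. Since $\sigma\lb{a+1,b}\in f*\sigma\lb{a,b}$, row $0$ has levels in $\{0,k\}$ and row $1$ has level $i$. Rows have at most three elements, so $\lb{0,2}\in\cD^\star$. As $g*g$ contains $(2,0)$ and $(2,1)$, (R) forces $i=2$ and $k=4$. This contradicts (G).

\emph{Step 3: $f=(0,j)$.} Now each row lies within one level. Hence there are at least $k+1\geq4$ rows, and $\lb{0,3}\in\cD^\star$. Let $g$ have level $i\geq1$. By (R), at most one element of $g*g$ has its level outside $\{0,i\}$. Suppose that $i\geq2$. If $r\geq4$, the elements $(1,0),(1,1)$ of $g*g$ contradict this. If $r=3$, then $3\leq i<k$ by (G), and $(2,0),(2,1)$ contradict it. So $i=1$, and Lemma~\ref{lem:sq}(i),(ii) gives $g=(1,0)$. By (R) again, $\sigma\lb{0,2}=(2,0)$ and
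\begin{equation}\label{eq:row0}
(0,1)=\sigma\lb{a,0}\quad\text{for some }a\text{ with }\lb{a,0}\prec\lb{0,2}.
\end{equation}
If $j=1$, the transpose has the natural labeling by Proposition~\ref{prop:natural}(iii).

Let $j\geq2$. If the structure has a type, \eqref{eq:row0} forces $a=2$ and $\alpha=1$, so $\lb{1,1},\lb{2,1}\in\cD^\star$ by \eqref{eq:alpha1}. Thus Lemma~\ref{lem:prod}(ii) applies to these two labels in either sense. The elements of $f*g=\{(1,j-1),(1,j)\}\cap\cD$ are outside row $0$ and differ from $g$, so by \eqref{eq:red} they have the label $\lb{1,1}$. Hence $(1,j)\notin\cD$, that is $j=k\leq m$, and $\sigma\lb{1,1}=(1,k-1)$.

By Lemma~\ref{lem:hahn}(ii), $\phi_f\phi_{1,k-1}=\phi_{10}\,(H_{k-1}^{(k-1)})^2$ has the constituents $(1,1)$ and $(1,2)$. By \eqref{eq:red}, the indices of level $1$ with a label $\preceq\lb{2,1}$ are $(1,0)$, $(1,k-1)$ and at most one more. This forces $k=3$. If $m>3$, the same lemma shows that $\cN(f)$ contains $(0,1)$ and $(0,2)$. Neither is $g$, which contradicts Lemma~\ref{lem:red}. Hence $(k,n)=(3,6)$.

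\emph{Step 4: $(k,n)=(3,6)$, $f=(0,3)$, $g=(1,0)$.} Lemma~\ref{lem:hahn}(ii),(iii) gives
\begin{equation}\label{eq:f36}
\begin{gathered}
f*(0,3)=\{(0,0),(0,2)\},\qquad (0,1)\in f*(0,2),\\
f*(1,0)=\{(1,2)\},\qquad (1,1)\in f*(1,2),\qquad f*(2,0)=\{(2,1)\}.
\end{gathered}
\end{equation}
So $\sigma\lb{2,0}=(0,2)$, and $a=3$ in \eqref{eq:row0}. Therefore $\lb{3,0}\prec\lb{0,2}$, which is impossible for a type.

Conversely, take a monomial order with $\lb{3,0}\prec\lb{0,2}$ and the labeling \eqref{eq:exotic}. Its rows are the levels, so \eqref{eq:f36} gives the conditions of Proposition~\ref{prop:crit} for $f$. For $g$ we use \eqref{eq:rec1}. The elements of $g*\sigma\lb{a,b}$ in row $b+1$ have labels $\lb{a',b+1}$ with $a'\leq a$, and $a'=a$ occurs whenever this label exists. The only possible element in row $b$ is $\sigma\lb{a,b}$. Those in row $b-1$ have labels $\preceq\lb{3,b-1}\prec\lb{0,b+1}$. Thus \eqref{eq:exotic} is a structure, and by Lemma~\ref{lem:prod}(iii) it is the only one with these generators.
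\end{proof}

We can now give the sharp form of \cite[Theorem 4.3]{CVZZ}.

\begin{thm}\label{thm:types}
Let $r\geq3$, $1\leq k<n$, $0\leq\alpha\leq1$ and $0\leq\beta<1$. The scheme $J_r(k,n)$ is bivariate $Q$-polynomial of type $(\alpha,\beta)$, for some labeling and some domain, if and only if one of the following holds:
\begin{itemize}
\item[(i)] $n\geq2k$ and $\max(\alpha,\beta)\geq\frac12$;
\item[(ii)] $n=2k-1$ and at least one of $\alpha,\beta$ lies in $[\frac12,1)$;
\item[(iii)] $k=1$ or $(r,k,n)=(3,2,3)$.
\end{itemize}
In particular, it is of some type if and only if $n\geq2k-1$.
\end{thm}
\begin{proof}
For $k=1$ the domain $\{\lb{0,0},\lb{1,0},\lb{0,1}\}$ satisfies Definition~\ref{def:type} for every type. For $k\geq2$, Proposition~\ref{prop:natural}(ii) shows that (i) and (ii) list the types of the natural labeling and of its transpose. With Theorem~\ref{thm:class}, this settles $k\geq3$.

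For $J_3(2,3)$, take $f=(2,0)$, $g=(1,0)$, $\sigma\lb{2,0}=(0,1)$ and $\sigma\lb{1,1}=(1,1)$. The domain is compatible for every type. By Lemma~\ref{lem:sq}(iii), $f*f=\{(0,0),(0,1)\}$ and $f*g=\{(1,0),(1,1)\}$, so the labeling is triangular for every type.

Finally, let $k=2$ and $(r,n)\neq(3,3)$, and suppose that an unlisted type occurs. Then either $\alpha,\beta<\frac12$, or $n=3$, $\alpha=1$ and $\beta<\frac12$. In the second case the structure is reduced, by the proof of Lemma~\ref{lem:red}; in the first we may assume so. Since $\beta<\frac12$, we get $|\cN(f)|\leq1$. By Lemma~\ref{lem:sq}(i), $|\cN(\lambda)|\geq2$ for every $\lambda$ of positive level, so $f$ has level $0$. Each row then lies within one level, so $\lb{0,2}\in\cD^\star$. In the second case \eqref{eq:alpha1} gives $|\cD^\star|\geq6$, whereas $|\cD|=5$. In the first case the transpose is reduced too, so $g$ also has level $0$, which is impossible.
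\end{proof}

\begin{rem}
For $n\geq2k$, the transposed natural labeling is of type $(1,0)$, which is also the type of the $P$-polynomial structure in \cite{BCPVZ}. For $n\leq2k-2$, the scheme satisfies Definition~\ref{def:mono}, while no labeling satisfies Definition~\ref{def:type}. The change of definition in \cite{BKZZ2} was therefore unavoidable.
\end{rem}

\section{Association schemes based on isotropic spaces}\label{sec:iso}

Consider a finite classical polar space of rank $n$ over the field with $q$ elements. Let $X_d$ be the set of its isotropic subspaces of dimension $d$, where isotropic means totally isotropic, or totally singular for a quadratic form. Put $X_{-1}=X_{n+1}=\emptyset$. Each element of $X_{n-1}$ lies in $t+1$ elements of $X_n$, where $t\in\{1,q^{1/2},q,q^{3/2},q^2\}$ is a power of the characteristic. With $[d]=(q^d-1)/(q-1)$, there are $[n](tq^{n-1}+1)$ points. For $U\in X_d$, the quotient $U^\perp/U$ is a polar space of rank $n-d$ with the same $q$ and $t$ \cite[Section 9.4]{BCN}.

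Two elements $U,Y\in X_k$ are in relation $(x,y)$ if
\[
\dim(U\cap Y)=k-x-y,\qquad \dim(U\cap Y^\perp)=k-x .
\]
These relations are non-empty exactly for $(x,y)\in\cD$. They are the orbits of the isometry group on pairs, and they form a symmetric association scheme \cite{Sta,Eis}, which we denote $\cI(k,n)$. It is a $q$-analog of $J_r(k,n)$: the words of weight $k$ are the $k$-cliques of the complete $n$-partite graph with parts of size $r-1$, and this graph plays the role of a polar space with $q=1$ and $t=r-2$. In this section $q>1$.

\subsection{Dual eigenvalues}

The spherical functions and eigenspaces of $\cI(k,n)$ were determined by Stanton \cite{Sta} and Eisfeld \cite{Eis}. We derive the description that we need, using the incidence operators as in these works. For a function $h$ on $X_d$, define $Sh$ on $X_{d+1}$ and $Th$ on $X_{d-1}$ by
\[
(Sh)(W)=\sum_{U\subset W}h(U),\qquad (Th)(W)=\sum_{U\supset W}h(U).
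\]
The operators $S$ and $T$ are adjoint. On $X_d$, both $ST$ and $TS$ commute with the isometries, so they belong to the Bose--Mesner algebra.

Let $\cD_d$ be the set $\cD$ with $k$ replaced by $d$. For $\lambda=(i,j)$, put $|\lambda|=i+j$ and
\begin{align}
\psi_\lambda(z)&=(z-q^{i+j})(z+tq^{n-i})(z-q^{n+1-j}),\\
\theta_d(\lambda)&=-\frac{\psi_\lambda(q^d)}{q^{2d}(q-1)^2}=\frac{(q^{d-i-j}-1)(q^{n+1-d}-q^j)(q^i+tq^{n-d})}{(q-1)^2}.\label{eq:theta}
\end{align}
Fix an isotropic subspace $Y$ of dimension $n-\nu$. Set $A(U)=q^{\dim(U\cap Y)}$ and $B(U)=q^{\dim(U\cap Y^\perp)}$, so that a polynomial in $A,B$ defines a function on each $X_d$. Consider the homogeneous polynomials
\begin{equation}\label{eq:G}
G_{ij}(A,B)=\prod_{l=0}^{i-1}\big(B+tq^{\nu-1-l}A\big)\prod_{l=0}^{j-1}\big(B-q^{\nu-l}A\big).
\end{equation}
For $l\geq0$,
\begin{equation}\label{eq:zeros}
G_{ij}(1,q^{\nu-l})=0\quad\Longleftrightarrow\quad l<j .
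\end{equation}
Hence the $G_{ij}$ with $i+j=\delta$ form a basis of the homogeneous polynomials of degree $\delta$. The ratio $B/A$ takes its values in $\{1,q,\dots,q^\nu\}$, so $G_{ij}$ defines the zero function if $j>\nu$.

\begin{lem}\label{lem:ST}
Let $0\leq d\leq n$ and $\lambda=(i,j)$. As functions on $X_d$,
\[
SG_\lambda=[d-|\lambda|]\,G_\lambda+\text{terms of lower degree},\qquad
TG_\lambda=\frac{(q^{n-d}-q^j)(q^i+tq^{n-d-1})}{q-1}\,G_\lambda .
\]
Consequently, $ST$ and $TS$ multiply $G_\lambda$ by $\theta_d(\lambda)$ and $\theta_{d+1}(\lambda)$, up to terms of lower degree.
\end{lem}
\begin{proof}
Let $U\in X_d$ and let $F$ be a polynomial. Sort the hyperplanes of $U$ according to whether they contain $U\cap Y^\perp$, only $U\cap Y$, or neither. This gives
\[
(q-1)SF=\Big(\frac{q^d}{B}-1\Big)F(A,B)+\Big(\frac{q^d}{A}-\frac{q^d}{B}\Big)F\Big(A,\frac Bq\Big)+\Big(q^d-\frac{q^d}{A}\Big)F\Big(\frac Aq,\frac Bq\Big).
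\]
For $F=A^aB^b$, the right-hand side is
\[
(q^{d-a-b}-1)A^aB^b+q^d(1-q^{-b})A^aB^{b-1}+q^{d-b}(1-q^{-a})A^{a-1}B^b,
\]
which proves the first formula.

Write $z=B/A=q^y$ and $c=q^{n-\nu-d}$. The image $\widetilde Y$ of $Y\cap U^\perp$ in $U^\perp/U$ has dimension $w=n-\nu-d+y$, and $\widetilde Y^\perp/\widetilde Y$ has rank $\rho=\nu-y$. The elements of $X_{d+1}$ containing $U$ are the points of $U^\perp/U$. There are $[w]$ of them in $\widetilde Y$, there are $q^w[\rho](tq^{\rho-1}+1)$ in $\widetilde Y^\perp\setminus\widetilde Y$, and there are $[w]\,tq^{w+2\rho-1}$ others. They replace $(A,B)$ by $(qA,qB)$, $(A,qB)$ and $(A,B)$ respectively. Thus
\[
(q-1)TF=(cz-1)F(qA,qB)-\frac cz(z-q^\nu)(z+tq^{\nu-1})F(A,qB)+(cz-1)\frac cz\,tq^{2\nu-1}F(A,B).
\]
By \eqref{eq:G},
\[
(z-q^\nu)(z+tq^{\nu-1})\,G_\lambda(A,qB)=q^{i+j}(z-q^{\nu-j})(z+tq^{\nu-1-i})\,G_\lambda(A,B).
\]
After substitution, the terms in $z$ and $1/z$ cancel, leaving $(q-1)TG_\lambda=(cq^\nu-q^j)(q^i+ctq^{\nu-1})G_\lambda$.
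\end{proof}

\begin{prop}\label{prop:eig}
For $0\leq d\leq n$, the eigenspaces $V^d_\lambda$ of $\cI(d,n)$ can be indexed by $\lambda\in\cD_d$ so that the following holds, with $V_\lambda^d=0$ for $\lambda\notin\cD_d$.
\begin{itemize}
\item[(i)] For $\lambda\in\cD_d$, $V^d_\lambda$ is the joint eigenspace of $(ST,TS)$ for the eigenvalues $(\theta_d(\lambda),\theta_{d+1}(\lambda))$.
\item[(ii)] With $\nu=n-d$, $\phi_\lambda$ is a non-zero multiple of $G_\lambda$ plus a polynomial of lower degree.
\item[(iii)] $SV_\lambda^d\subset V_\lambda^{d+1}$.
\end{itemize}
\end{prop}
\begin{proof}
The cubic $\psi_\lambda$ is monic with constant term $tq^{2n+1}$, so it is determined by $\theta_d(\lambda)$ and $\theta_{d+1}(\lambda)$. If $i+2j\leq n$, its negative root gives $i$ and its largest root gives $j$. Hence the pairs $(\theta_d(\lambda),\theta_{d+1}(\lambda))$ are distinct for $\lambda\in\cD_0\cup\dots\cup\cD_n$.

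Take $Y\in X_d$. The values $(A,B)=(q^e,q^{d-x})$ lie on the triangular grid $e+x\leq d$. By Newton interpolation, every function on the relations is a polynomial in $A,B$ of degree at most $d$. So the $G_\lambda$, $\lambda\in\cD_d$, span these functions, and they form a basis by counting. By Lemma~\ref{lem:ST}, multiplication by $ST$ and by $TS$ in the Bose--Mesner algebra is triangular in this basis, with distinct pairs of diagonal entries. The joint eigenvectors are therefore the primitive idempotents, up to scalars. This proves (i) and (ii).

Keep $Y\in X_d$ and $\lambda\in\cD_d$. On any $X_{d'}$, the span of $G_\lambda$ and of the $G_\mu$ with $\mu\in\cD_d$, $|\mu|<|\lambda|$, is stable under $ST$ and $TS$. Its joint eigenvalues show that it lies in $V_\lambda^{d'}+\sum_{|\mu|<|\lambda|}V_\mu^{d'}$. Now $V_\lambda^d$ is spanned by the columns of $E_\lambda$. By (ii) and Lemma~\ref{lem:ST}, $S$ and $T$ thus send it into this sum, with $d'=d+1$ and $d'=d-1$ respectively. For $|\mu|<|\lambda|$, it follows that $TV_\mu^{d+1}\perp V_\lambda^d$, hence $SV^d_\lambda\perp V_\mu^{d+1}$. This proves (iii).
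\end{proof}

\subsection{Krein parameters}

To apply \eqref{eq:triple}, we build eigenvectors from those of a smaller polar space. Fix $P\in X_1$, and mark with a prime the objects attached to $P^\perp/P$, which has rank $n-1$. For $U\in X_d$, let $\overline U=((U\cap P^\perp)+P)/P$. There are three cases:
\[
\begin{array}{c|ccc}
&P\subset U&P\not\subset U\subset P^\perp&U\not\subset P^\perp\\\hline
\dim\overline U&d-1&d&d-1\\
\text{number of $U$ with a given }\overline U&1&q^d&tq^{2n-1-d}
\end{array}
\]
Write $(h_1,h_2,h_3)$ for the function on $X_d$ equal to $h_1(\overline U)$, $h_2(\overline U)$, $h_3(\overline U)$ in these three cases. Sorting hyperplanes and extensions in the same way gives
\begin{subequations}\label{eq:rules}
\begin{align}
S(h_1,h_2,h_3)&=\big(Sh_1+q^dh_2,\ Sh_2,\ h_2+qSh_3\big),\\
T(h_1,h_2,h_3)&=\big(Th_1,\ h_1+qTh_2+tq^{2(n-d)}h_3,\ Th_3\big).
\end{align}
\end{subequations}
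For a real number $\zeta\neq0$ and a function $h$ on $X'_{d-1}$, define a function on $X_d$ by
\[
L_\zeta h=\Big((q^d-\zeta)h,\ (q-1)Sh,\ \frac{q^d-\zeta}{\zeta}\,h\Big).
\]
By \eqref{eq:rules}, $SL_\zeta h=L_\zeta Sh$. The table gives
\begin{equation}\label{eq:cubic}
\big((L_\zeta h)^2\,\big|\,L_\eta u\big)=(q^d-\zeta)^2(q^d-\eta)\Big(1+\frac{tq^{2n-1-d}}{\zeta^2\eta}\Big)(h^2|u)+q^d(q-1)^3\big((Sh)^2\,\big|\,Su\big).
\end{equation}
From now on $1\leq k<n$, $m=n-k$ and $V_\lambda=V^k_\lambda$.

\begin{lem}\label{lem:lift}
Let $\kappa=(i,j)\in\cD'_{k-1}$ and $h\in V'^{\,k-1}_\kappa$. Then $L_\zeta h\in V_\lambda$ in each of the cases
\[
\zeta=q^{i+j},\ \lambda=(i,j);\qquad \zeta=-tq^{n-1-i},\ \lambda=(i+1,j);\qquad \zeta=q^{n-j},\ \lambda=(i,j+1).
\]
\end{lem}
\begin{proof}
If $\lambda\notin\cD$, we are in the third case with $j=m$. Then $\zeta=q^k$ and $Sh=0$, so $L_\zeta h=0$. Assume now $\lambda\in\cD$.

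The three values of $\zeta$ are the roots of $\psi'_\kappa$. Write $\psi'_\kappa(z)=(z-\zeta)\omega(z)$, where $\omega$ is a monic quadratic with constant term $-tq^{2n-1}/\zeta$. In each case $\psi_\lambda(z)=q^2(z-\zeta)\omega(z/q)$. With $\Theta_d=-q^{2-2d}\omega(q^{d-1})/(q-1)^2$, we obtain
\[
\theta'_{d-1}(\kappa)=(q^{d-1}-\zeta)\Theta_d,\qquad \theta_d(\lambda)=(q^d-\zeta)\Theta_d,\qquad (q-1)(\Theta_d-q\Theta_{d+1})=1+\frac{tq^{2(n-d)}}{\zeta}.
\]
For $v\in V'^{\,d-1}_\kappa$, these identities and \eqref{eq:rules} give
\[
TL_\zeta v=(q^d-\zeta)\big(Tv,\ (q-1)\Theta_d\,v,\ Tv/\zeta\big).
\]
Taking $d=k$, $v=h$ and applying $S$ yields $STL_\zeta h=\theta_k(\lambda)L_\zeta h$. Taking $d=k+1$, $v=Sh$ yields $TSL_\zeta h=\theta_{k+1}(\lambda)L_\zeta h$. We conclude by Proposition~\ref{prop:eig}(i).
\end{proof}

Thus, for $\lambda=(i,j)\in\cD\setminus\{(0,0)\}$, the map $L_\zeta$ sends $V'^{\,k-1}_\kappa$ into $V_\lambda$ for
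\begin{equation}\label{eq:choices}
\kappa=(i-1,j),\ \zeta=-tq^{n-i}\ \ (\text{if }i\geq1),\qquad \kappa=(i,j-1),\ \zeta=q^{n+1-j}\ \ (\text{if }j\geq1).
\end{equation}
In both cases $|\zeta|\geq q^m$ and $\zeta\neq q^k$.

\begin{lem}\label{lem:deg1}
Let $\lambda=(i,j)\in\cD\setminus\{(0,0)\}$.
\begin{itemize}
\item[(i)] There are $v\in V_\lambda$ and $u\in V_{10}$ with $(v^2|u)>0$ and $((Sv)^2|Su)\geq0$.
\item[(ii)] If $i\geq1$ or $j<m$, there are $v\in V_\lambda$ and $u\in V_{01}$ with $(v^2|u)\neq0$.
\end{itemize}
\end{lem}
\begin{proof}
Choose $\kappa,\zeta$ as in \eqref{eq:choices}, using the first option if $i\geq1$. Let $v=L_\zeta h$ with $h\neq0$ in $V'^{\,k-1}_\kappa$, and let $u=L_\eta1$. Then $u\in V_{10}$ for $\eta=-tq^{n-1}$, and $u\in V_{01}$ for $\eta=q^n$.

Take $\eta=-tq^{n-1}$. The first term of \eqref{eq:cubic} is positive because $\zeta^2>q^m$, and the second is non-negative. The same formula with $d=k+1$ applies to $Sv=L_\zeta Sh$ and $Su=[k]L_\eta1$, and both terms are again non-negative. This proves (i).

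Take $\eta=q^n$. Since $((Sh)^2|S1)=[k]\,\theta'_k(\kappa)\,(h|h)$, the number $(v^2|u)$ is a non-zero multiple of
\[
C=1+\frac{tq^{m-1}}{\zeta^2}-\frac{(q^k-1)(q-1)^2\,\theta'_k(\kappa)}{(q^m-1)(q^k-\zeta)^2}.
\]
If $i\geq1$, then by \eqref{eq:theta} the last fraction equals
\[
\frac{q^k-1}{q^k+tq^{n-i}}\cdot\frac{q^{k+1-i-j}-1}{q^{k+1-i}}\cdot\frac{q^m-q^j}{q^m-1}<1,
\]
so $C>0$. If $i=0$, then
\[
q^{2k+1-j}\,C=q^{2k+1-j}+tq^{j-m-2}-\frac{(q^k-1)(q^{k+1-j}-1)(1+tq^{m-1})}{(q^m-1)(q^{m+1-j}-1)}.
\]
Since $j<m$ and $t\leq q^2$, the middle term is a negative power of the characteristic. The other two terms have denominators prime to $q$. Hence $C\neq0$.
\end{proof}

\begin{prop}\label{prop:three}
In $\cI(k,n)$ with $2\leq k<n$, one has $|\cN(\lambda)|\geq3$ for every $\lambda\neq(0,0)$, except when $m=1$ and $\lambda=(0,1)$. In that case $\cN(\lambda)=\{(1,0),(1,1)\}$.
\end{prop}
\begin{proof}
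By Lemma~\ref{lem:deg1} and \eqref{eq:triple}, the set $\lambda*\lambda$, for $\lambda=(i,j)$, always contains $(1,0)$, and it contains $(0,1)$ if $i\geq1$.

\emph{Case $|\lambda|=1$.} The linear factors in \eqref{eq:G} are pairwise non-proportional. Therefore
\begin{equation}\label{eq:deg2}
G_{10}^2=c_1G_{20}+c_2G_{11},\qquad G_{01}^2=c_3G_{02}+c_4G_{11},\qquad G_{10}G_{01}=G_{11},
\end{equation}
with $c_1c_2c_3c_4\neq0$. By Proposition~\ref{prop:eig}(ii), $\cN(1,0)=\{(0,1),(2,0),(1,1)\}$ and $\cN(0,1)=\{(1,0),(1,1),(0,2)\}\cap\cD$.

\emph{Case $|\lambda|\geq2$.} We first show that $(2,0)\in\lambda*\lambda$ if $j\geq1$. Take $\kappa=(i,j-1)$ and $\zeta=q^{n+1-j}\geq q^{m+1}$. Lemma~\ref{lem:deg1}(i), applied to $\cI(k-1,n-1)$, gives $h\in V'^{\,k-1}_\kappa$ and $u\in V'^{\,k-1}_{10}$ with $(h^2|u)>0$ and $((Sh)^2|Su)\geq0$. For $\eta=-tq^{n-2}$ we have $L_\eta u\in V_{20}$, and \eqref{eq:cubic} is positive because $\zeta^2>q^{m+1}$. This proves the claim, and it settles the case $i,j\geq1$.

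It remains to find a third element when $\lambda=(i,0)$ or $\lambda=(0,j)$. Take $\kappa,\zeta$ as in \eqref{eq:choices}. Lemma~\ref{lem:deg1}(ii) applies to $\kappa$ in $\cI(k-1,n-1)$, since $i-1\geq1$ in the first case and $1\leq j-1<m$ in the second. It gives $h\in V'^{\,k-1}_\kappa$ and $u\in V'^{\,k-1}_{01}$ with $(h^2|u)\neq0$. By Lemma~\ref{lem:lift},
\[
L_qu\in V_{01},\qquad L_{-tq^{n-1}}u\in V_{11},\qquad L_{q^{n-1}}u\in V_{02}.
\]
As a function of $\eta$, \eqref{eq:cubic} is a constant plus a non-zero multiple of $\eta-tq^{2n-1}/(\zeta^2\eta)$. It can vanish at two distinct values $\eta_1,\eta_2$ only if $\eta_1\eta_2\zeta^2=-tq^{2n-1}$.

For $\lambda=(i,0)$, take the values $-tq^{n-1}$ and $q^{n-1}$. The condition reads $\zeta^2=q$, which is false. So $\lambda*\lambda$ contains $(1,1)$ or $(0,2)$, besides $(1,0)$ and $(0,1)$.

For $\lambda=(0,j)$, take the values $q$ and $-tq^{n-1}$. The condition reads $q^{2(n+1-j)}=q^{n-1}$, which is false since $2j\leq n$. So $\lambda*\lambda$ contains $(0,1)$ or $(1,1)$, besides $(1,0)$ and $(2,0)$.
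\end{proof}

\subsection{$Q$-polynomial structures}

\begin{thm}\label{thm:iso}
For every finite classical polar space of rank $n$ and every $1\leq k<n$, the following holds, with $\ell=\min(k,n-k)$.
\begin{itemize}
\item[(i)] $\cI(k,n)$ is $(\ell+1)$-variate $Q$-polynomial, with generators $(1,0),(0,1),(0,2),\dots,(0,\ell)$.
\item[(ii)] It is bivariate $Q$-polynomial for some monomial order if and only if $k=1$ or $k=n-1$.
\item[(iii)] It is bivariate $Q$-polynomial of some type $(\alpha,\beta)$ if and only if $k=1$ or $(k,n)=(2,3)$.
\end{itemize}
\end{thm}
\begin{proof}
(i) For $\bu=(u_0,\dots,u_\ell)\in\NN^{\ell+1}$, put
\[
\Phi^{\bu}=\phi_{10}^{u_0}\prod_{j=1}^\ell\phi_{0j}^{u_j},\qquad \|\bu\|=u_0+\sum_{j=1}^\ell j\,u_j .
\]
Let $J(\bu)$ be the largest $j$ with $u_j>0$, and $J(0)=0$. Define a monomial order by declaring $\bu\prec\bv$ if $\|\bu\|<\|\bv\|$, or if $\|\bu\|=\|\bv\|$ and $u_j>v_j$ at the last index $j$ where they differ. Order $\cD$ by increasing $i+j$, and then by decreasing $j$.

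Let $\|\bu\|\leq k$. By Proposition~\ref{prop:eig}(ii), $\Phi^{\bu}$ is a polynomial of degree $\|\bu\|$ whose top-degree part is a non-zero multiple of $G_{10}^{u_0}\prod_jG_{0j}^{u_j}$. This part vanishes at $(1,q^{m-l})$ exactly for $l<J(\bu)$. By \eqref{eq:zeros}, the least $j$ for which $G_{\|\bu\|-j,j}$ occurs in its expansion is $J(\bu)$. So the largest constituent of $\Phi^{\bu}$ is
\[
\pi(\bu)=\big(\|\bu\|-J(\bu),\,J(\bu)\big).
\]
The map $\pi$ is non-decreasing and onto $\cD$. Hence the $\Phi^{\bv}$ with $\bv\preceq\bu$ span the same space as the $\phi_\lambda$ with $\lambda\leq\pi(\bu)$.

Let $\cD^\star$ be the set of $\bu\in\NN^{\ell+1}$ such that $\Phi^{\bu}$ is not a combination of smaller monomials. It is downward closed, since a relation can be multiplied by a monomial. Every $\Phi^{\bv}$ is a combination of the $\Phi^{\bw}$ with $\bw\in\cD^\star$, $\bw\preceq\bv$. By the previous paragraph, $\cD^\star$ consists of the least elements of the fibers of $\pi$, and the restriction $\sigma$ of $\pi$ to $\cD^\star$ is a triangular bijection onto $\cD$. Each unit vector is alone in its fiber and is sent to the corresponding generator. Thus Definition~\ref{def:mono} is satisfied.

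(ii) If $k=1$ or $k=n-1$, then $\ell=1$ and (i) applies. If $2\leq k\leq n-2$, then $|\cD|\geq6$, and Lemma~\ref{lem:red} and Proposition~\ref{prop:three} exclude every bivariate structure, in either sense.

(iii) The case $k=1$ is trivial, as in Theorem~\ref{thm:types}. It remains to treat $k=n-1\geq2$, where $|\cD|=2k+1$. Let $\Omega=\{(0,0),(1,0),(0,1),(1,1)\}$. By \eqref{eq:deg2}, both $(0,1)*(0,1)$ and $(0,1)*(1,0)$ lie in $\Omega$.

Let $k\geq3$, and consider a reduced structure of type $(\alpha,\beta)$. By Lemma~\ref{lem:red} and Proposition~\ref{prop:three},
\[
f=(0,1),\qquad \{g,\sigma\lb{2,0}\}=\{(1,0),(1,1)\},\qquad \lb{0,1}\prec\lb{2,0}.
\]
The labels of $\Omega$ are thus $\lb{0,0},\lb{1,0},\lb{0,1},\lb{2,0}$. The labels of $(0,1)$ and $(1,0)$ add up to $\lb{1,1}$ or $\lb{3,0}$, and this sum is not in $\cD^\star$ by Lemma~\ref{lem:prod}(i). As $\lb{1,1}\prec\lb{3,0}$, in both cases $\lb{3,0}\notin\cD^\star$. Since $|\cD^\star|\geq7$, we get $\lb{0,2}\in\cD^\star$. For both choices of $g$, the proof of Proposition~\ref{prop:three} shows that $\sigma\lb{2,0}\in g*g$, so $\alpha=1$. By \eqref{eq:alpha1}, every label then satisfies $a+b\leq2$. This gives $|\cD^\star|\leq6$, a contradiction.

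Let $(k,n)=(2,3)$, so that $\cD=\Omega\cup\{(2,0)\}$. Since $(1,0)\in(0,1)*(0,1)$ and $(2,0)\in(1,0)*(1,0)$, the index $(2,0)$ is a constituent of $\phi_{01}^4$. So the span of the $\phi_\lambda$, $\lambda\in\Omega$, is not stable under multiplication by $\phi_{01}$, which forces $(2,0)\in(0,1)*(1,1)$. Therefore $f=(0,1)$, $g=(1,1)$, $\sigma\lb{2,0}=(1,0)$, $\sigma\lb{1,1}=(2,0)$ is a structure of type $(1,\frac12)$.
\end{proof}

\begin{rem}
For $k=n-1$, the domain in (i) is the hook $\{\lb{a,0},\lb{0,a}\mid 0\leq a\leq k\}$, with $\sigma\lb{a,0}=(a,0)$ and $\sigma\lb{0,a}=(a-1,1)$ for $a\geq1$. By Theorem~\ref{thm:class}, this structure has no counterpart for $J_r(k,k+1)$ when $k\geq3$.
\end{rem}

\begin{rem}
The generator $f$ of a univariate structure has $|\cN(f)|\leq1$. Hence, for $\ell\geq2$, the least number of variables of a $Q$-polynomial structure on $\cI(k,n)$ lies between $3$ and $\ell+1$. It equals $3$ for $\ell=2$. We have not determined it for $\ell\geq3$.
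\end{rem}

\appendix

\section{Hypergeometric polynomials}\label{app}

The Krawtchouk polynomials
\[
K_i(x,N)=\sum_{l=0}^i(-1)^l(r-2)^{i-l}\binom xl\binom{N-x}{i-l}
\]
are the eigenvalues of the Hamming scheme of length $N$ over $r-1$ letters. They therefore multiply according to its intersection numbers. In particular, for $0\leq x\leq N$ and with $0^0=1$,
\begin{equation}\label{eq:lin}
K_i(x,N)^2=\sum_{h=0}^N\ \sum_{0\leq a\leq h/2}\frac{h!}{a!\,a!\,(h-2a)!}\,(r-3)^{h-2a}(r-2)^{i-h+a}\binom{N-h}{i-h+a}K_h(x,N).
\end{equation}
The functions $\phi_l$ of the Johnson scheme $J(m+p,p)$ are the Hahn polynomials \cite{Del,BI}
\[
H_l^{(p)}(y)=\sum_{s=0}^l\frac{(-l)_s\,(l-m-p-1)_s\,(-y)_s}{(-p)_s\,(-m)_s\,s!},\qquad 0\leq l,y\leq\min(p,m),
\]
where $(a)_s=a(a+1)\cdots(a+s-1)$. They are orthogonal for the weight $\binom py\binom my$.

\begin{lem}\label{lem:hahn}
\begin{itemize}
\item[(i)] For $0\leq w\leq p$, the function $\binom{p-y}{w}$ is a combination of the $H_l^{(p)}$ with $0\leq l\leq\min(w,m)$, and all these coefficients are positive.
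\item[(ii)] For $p\leq m$, one has $H_p^{(p)}(y)=(-1)^y/\binom my$. If $2\leq p<m$, then $H^{(p)}_1$ and $H^{(p)}_2$ both occur in $(H_p^{(p)})^2$.
\item[(iii)] For $p=m=3$, exactly $H_0^{(3)}$ and $H_2^{(3)}$ occur in $(H_3^{(3)})^2$, and $H_1^{(3)}$ occurs in $H_3^{(3)}H_2^{(3)}$.
\end{itemize}
\end{lem}
\begin{proof}
(i) The matrix counting the common $w$-subsets of two $p$-sets has the eigenvalue $\binom{p-l}{w-l}\binom{m+p-w-l}{p-w}$ on the $l$-th eigenspace \cite[Section 4.2]{Del}.

(ii) The first formula is the Chu--Vandermonde sum. Put $\delta=m-p\geq1$ and $N=m+p$. The product of the weight with $(H_p^{(p)})^2$ is proportional to $\binom{m-y}{\delta}$, and $\sum_y\binom{m-y}\delta\binom ys=\binom{m+1}{\delta+s+1}$. So the coefficient of $H_l^{(p)}$ in $(H_p^{(p)})^2$ is a positive multiple of
\[
\sum_{s=0}^l\frac{(-l)_s(l-N-1)_s}{(-m)_s(\delta+2)_s}.
\]
For $l=1$ and $l=2$, this equals
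\[
1-\frac{N}{m(\delta+2)}\qquad\text{and}\qquad 1-\frac{2(N-1)}{m(\delta+2)}+\frac{2(N-1)(N-2)}{m(m-1)(\delta+2)(\delta+3)}.
\]
Since $N<2m$, the first number is positive, and so is the second when $\delta\geq2$. When $\delta=1$, the second equals $(m+1)/(3m)$.

(iii) This is read from the values at $y=0,1,2,3$, which are $(1,\frac13,-\frac13,-1)$ for $H_1^{(3)}$, $(1,-\frac19,-\frac19,1)$ for $H_2^{(3)}$, and $(1,-\frac13,\frac13,-1)$ for $H_3^{(3)}$.
\end{proof}

\end{document}
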